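\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\g}{\gamma}
\newcommand{\hg}{\hat\gamma}
\newcommand{\Th}{\Theta}
\newcommand{\pa}{\partial}
\newcommand{\vr}{\varrho}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}

\title{Mesons in AdS/CFT at finite marginal deformation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the meson spectrum of flavored $\g_i$--deformed $\cN=4$ super Yang--Mills theory at large $N$ and strong coupling, keeping the three deformation parameters finite and including the fermions. The spectrum was previously known for bosons with $\g_i=O(\lambda^{-1/2})$. We show, diagram by diagram in the planar theory, that a meson with charges $(J_2,J_3)$ is equivalent to a meson of the undeformed theory whose two quark masses differ by the phase $\Th=2\pi(\g_2J_3-\g_3J_2)$. This gives the bound $M\geq 2m|\sin(\Th/2)|$ and explains the $\cN=2$ degeneracy observed at $\g_2=\g_3$. At strong coupling we quantize the corresponding stretched string. Supersymmetry fixes its mass operator through order $1/\lambda$ and reduces the spectrum to one radial equation, for which we derive a sum rule and two--sided bounds. The quadratic Zeeman splitting found in supergravity is the first term of a periodic function.
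\end{abstract}

\section{Introduction}

The AdS/CFT correspondence \cite{M} is one of the few tools that give analytic access to relativistic bound states at strong coupling. Quarks of mass $m$ are added to $\cN=4$ super Yang--Mills theory by placing probe D7--branes in ${\rm AdS}_5\times{\rm S}^5$ \cite{KK}, and mesons are open strings on these branes. At large 't Hooft coupling $\lambda$ the lightest ones have masses of order $m/\sqrt\lambda$. Their spectrum is known in closed form, both for bosons \cite{KMMW} and for fermions \cite{Kirsch}.

A controlled way of reducing the supersymmetry of this model is the marginal deformation of Lunin and Maldacena \cite{LM}, extended by Frolov to three real parameters $\g_i$ \cite{Frolov}. Penati, Pirrone and Ratti \cite{PPR} embedded a D7--brane in the deformed background and solved the equations for its bosonic fluctuations. For a meson with $U(1)$ charges $(J_2,J_3)$ they found the Zeeman--like formula
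\begin{equation}\label{PPR}
M^2=\frac{4\pi^2m^2}{\lambda}\Big[\cE^{(0)}_{nl}+(\hg_2J_3-\hg_3J_2)^2\Big],\qquad
\cE^{(0)}_{nl}=4(n+l+1)(n+l+2),
\end{equation}
where $\hg_i=\sqrt\lambda\,\g_i$ and $n,l\geq0$ label the undeformed supermultiplet. The same method was then applied to giant gravitons \cite{Pirrone}.

To our knowledge (\ref{PPR}) is still the best result for this spectrum. It holds for $\lambda\to\infty$ at fixed $\hg_i$, so the parameters $\g_i$ of the gauge theory are infinitesimal. It does not cover the fermions. It also shows an $\cN=2$ degeneracy at $\g_2=\g_3$, although the theory has at most $\cN=1$ supersymmetry. The last two points were left as open problems in \cite{PPR}.

In this paper we treat finite $\g_i$ and solve both problems. The deformation enters only through the angle
\begin{equation}\label{Theta}
\Th=2\pi(\g_2J_3-\g_3J_2)\quad{\rm mod}\ 2\pi .
\end{equation}
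We take $\Th$ in $[-\pi,\pi]$ and write $s=\sin(\Th/2)$, $c=\cos(\Th/2)$. Our results are the following.

i) In the planar limit, mesons of charges $(J_2,J_3)$ have the spectrum of the mesons with the same charges in the \emph{undeformed} theory with two flavors of masses $me^{\pm i\Th/2}$. Consequently, at any coupling, the masses do not depend on $\g_1$ and obey $M\geq2m|s|$. For $\g_2=\g_3$ the mesons fill degenerate $\cN=2$ multiplets, whatever the value of $\g_1$.

ii) At strong coupling the lowest string level contains $16(l+1)^2$ states of spin $0$, $\frac12$ and $1$ for each pair $(n,l)$, with masses
\begin{equation}\label{main}
\boxed{\;M^2=4m^2\sin^2\frac{\Th}{2}+\frac{4\pi^2m^2}{\lambda}\Big[\cE_{nl}(\Th)+O(\lambda^{-1/2})\Big]\;}
\end{equation}
Here $\cE_{0l}<\cE_{1l}<\cdots$ are the eigenvalues of
\begin{equation}\label{radial}
r''+\frac3\vr\,r'-\frac{l(l+2)}{\vr^2}\,r+\cE\,h(\vr)\,r=0,\qquad
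h(\vr)=\int_0^1\frac{dt}{(\vr^2+c^2+s^2t^2)^2},
\end{equation}
with $r$ regular at $\vr=0$ and decaying at infinity. The formula holds at fixed $n,l$, uniformly for $|\Th|\leq\Th_0<\pi$. For $\g_i=O(\lambda^{-1/2})$ it reduces to (\ref{PPR}) and extends it to the fermions.

iii) The eigenvalues obey the sum rule $\sum_n\cE_{nl}^{-1}=\Th/[4(l+1)\sin\Th]$ and lie between elementary bounds, which at $\Th=\pi/2$ differ by about three percent for all $n$ and $l$. The degeneracy in $n+l$ of (\ref{PPR}) is lifted at order $s^4$.

Several ingredients are borrowed. The map from closed strings in the deformed background to twisted strings in ${\rm AdS}_5\times{\rm S}^5$ is due to \cite{Frolov,AAF}, and its action on open string boundary conditions was studied in \cite{IN}. Strings stretched by an amount that depends on their charge are familiar from dipole theories \cite{BG} and from D--branes in Melvin backgrounds \cite{Melvin}. Our planar argument adapts Filk's theorem \cite{Filk}, used for the massless deformed theory in \cite{LM,MPSZ}, to a mass term that breaks one of the twisting symmetries. Masses from the Coulomb branch of the deformed theory were considered in \cite{LMi}.

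Strings between separated D7--branes have been studied as models of heavy--light mesons. Their classical motion and oscillation frequencies were analyzed in \cite{PT,HSV}, and \cite{HSV} noted the flat direction that we quantize. The closest precedent for (\ref{radial}) is \cite{EEG}, where a rigid string moves in a geometry averaged along its length. The wave equation of \cite{EEG} comes from an operator substitution in a classical constraint, contains a position--dependent mass term, and differs from ours. Calculations with the non--abelian Dirac--Born--Infeld action \cite{EGK,HJO} are designed for nearly coincident branes and depend on an ordering prescription. Here the ordering and the loop corrections are determined by the supersymmetry algebra.

We work at leading order in $1/N$ with a fixed number of flavors, and make two standard assumptions. The planar theory at finite $\lambda$ is the one determined by its planar diagrams. The undeformed D3--D7 system is described by a superstring with a supersymmetric expansion in $1/\sqrt\lambda$.

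Section 2 fixes the notation. In Section 3 we map open strings in the deformed background to stretched strings in the undeformed one. We study their fluctuations in Section 4, derive (\ref{main}) in Section 5 and analyze it in Section 6. Section 7 contains the field theory proof of i), and Section 8 our conclusions.

\section{Generalities on the deformed D3--D7 system}

We set $\alpha'=1$ and $R^4=\lambda$. In terms of coordinates $(\rho_i,\phi_i)$ on the five--sphere, $\sum_i\rho_i^2=1$, the metric and two--form of \cite{LM,Frolov} are
\begin{equation}
ds^2=\frac{u^2}{R^2}dx^\mu dx_\mu+\frac{R^2}{u^2}du^2+R^2\sum_id\rho_i^2+G_{ij}d\phi_id\phi_j,\qquad
B=\tfrac12B_{ij}\,d\phi_i\wedge d\phi_j .
\end{equation}
The matrix $E=G+B$ is
\begin{equation}
E_{ij}=R^2\,\frac{\rho_i^2\delta_{ij}+\rho_1^2\rho_2^2\rho_3^2\,\hg_i\hg_j+\rho_i^2\rho_j^2\,\epsilon_{ijk}\hg_k}
{1+\hg_1^2\rho_2^2\rho_3^2+\hg_2^2\rho_3^2\rho_1^2+\hg_3^2\rho_1^2\rho_2^2},
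\end{equation}
and its inverse is linear in the deformation,
\begin{equation}\label{Einv}
E^{-1}=g^{-1}-C,\qquad g={\rm diag}(R^2\rho_i^2),\qquad C_{ij}=\epsilon_{ijk}\g_k .
\end{equation}
We will not need the deformed dilaton and R--R fields.

Let $L=2\pi m$. We use dimensionless Cartesian coordinates $Y=(w,y)\in\mathbb C\times\mathbb R^4$,
\begin{equation}
w=\frac uL\,\rho_1e^{i\phi_1},\qquad y=\frac uL\,(\rho_2e^{i\phi_2},\rho_3e^{i\phi_3}),\qquad \vr=|y| .
\end{equation}
The D7--brane of \cite{PPR} extends along $x^\mu$ and $y$, sits at $w=1$ and carries no worldvolume flux. The charges $J_2,J_3$ generate shifts of $\phi_2,\phi_3$. They include the contribution of internal spin, so they are half--integers for fermionic mesons.

At $\g_i=0$ the rotations of $y$ form the group $SO(4)\simeq SU(2)_R\times SU(2)_\Phi$. The eight supercharges are doublets of the first factor and singlets of the second. Calling $J_R$ and $J_\Phi$ the two Cartan generators, we have $J_{2}=J_R+J_\Phi$, $J_3=J_R-J_\Phi$ and
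\begin{equation}\label{ThetaR}
\Th=2\pi\big[(\g_2-\g_3)J_R-(\g_2+\g_3)J_\Phi\big]\quad{\rm mod}\ 2\pi .
\end{equation}

\section{Open strings on the D7--brane}

The origin of the angle (\ref{Theta}) is most easily seen for the classical string. Take $0\leq\sigma\leq1$ and $\pa_\pm=\pa_\tau\pm\pa_\sigma$. In conformal gauge the angles appear in the Lagrangian as $\frac1{4\pi}\pa_+\phi^TE\,\pa_-\phi$. Define
\begin{equation}
k_-=E\,\pa_-\phi,\qquad k_+=E^T\pa_+\phi,\qquad
j^\tau=\frac{k_-+k_+}{4\pi},\qquad j^\sigma=\frac{k_--k_+}{4\pi} .
\end{equation}
The equations of motion of the angles are $\pa_\tau j^\tau+\pa_\sigma j^\sigma=0$, and $J_i=\int d\sigma\,j_i^\tau$.

Following \cite{Frolov} we introduce new angles by $\pa_\pm\tilde\phi=g^{-1}k_\pm$. By (\ref{Einv}) this means
\begin{equation}\label{map}
\pa_\tau\tilde\phi=\pa_\tau\phi+2\pi Cj^\sigma,\qquad
\pa_\sigma\tilde\phi=\pa_\sigma\phi-2\pi Cj^\tau ,
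\end{equation}
which is integrable because the currents are conserved. The angles enter the remaining equations of motion and the Virasoro constraints through
\begin{equation}
\pa_+\phi^T\,\delta E\,\pa_-\phi=-k_+^T\,\delta(g^{-1})\,k_-,\qquad
\pa_\pm\phi^TG\,\pa_\pm\phi=k_\pm^Tg^{-1}k_\pm .
\end{equation}
The right--hand sides do not contain $C$. Hence replacing $\phi$ by $\tilde\phi$ gives a solution in the undeformed background with the same currents and the same four--momentum.

At the ends of the string we have $|w|=1$, $\phi_1=0$ mod $2\pi$, and the Neumann conditions $j^\sigma_2=j^\sigma_3=0$. The Neumann conditions are unchanged by the map. Since $C_{11}=0$, the first of (\ref{map}) gives $\pa_\tau\tilde\phi_1=0$ at both ends, so $\tilde\phi_1$ is still a Dirichlet direction. The second gives
\begin{equation}
\tilde\phi_1\big|_{\sigma=1}-\tilde\phi_1\big|_{\sigma=0}=-2\pi(C_{12}J_2+C_{13}J_3)=\Th\quad{\rm mod}\ 2\pi .
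\end{equation}
After a constant rotation, the new string ends on two parallel D7--branes at
\begin{equation}\label{branes}
w_\pm=e^{\pm i\Th/2}.
\end{equation}
The map can be inverted in each sector of fixed $(J_2,J_3)$. The branes (\ref{branes}) describe two flavors of masses $m_\pm=me^{\pm i\Th/2}$ and preserve $\cN=2$ supersymmetry for any $\Th$.

This argument is classical and bosonic. In Section 7 we prove the same equivalence for the quantum planar theory, fermions included, without using Sections 4--6. That proof allows us to work entirely in the weakly curved undeformed background, even when $\g_i$ is too large for the deformed supergravity solution to be reliable.

\section{String fluctuations}

\subsection{The straight strings}

We now consider a superstring in ${\rm AdS}_5\times{\rm S}^5$ between the branes (\ref{branes}), with $|\Th|\leq\Th_0<\pi$. We use the light--cone gauge of \cite{MTT}, in which $P^+$ is uniform in $\sigma$. This gauge is regular for short as well as long strings. After rescaling the time and the two transverse Minkowski coordinates $x$, the Lagrangian is
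\begin{equation}\label{Llc}
\mathcal L=\frac T2\int_0^1d\sigma\Big[\dot x^2-|Y|^4x'^2+|Y|^{-4}\dot Y^2-Y'^2+{\rm fermions}\Big],\qquad T=\frac{\sqrt\lambda}{2\pi},
\end{equation}
where the bracket does not depend on $T$. At zero transverse momentum its Hamiltonian $\mathcal H$ gives the mass as $M^2=2m^2\mathcal H/T$.

The central charge of the $\cN=2$ algebra in this flavor sector is $Z=m_+-m_-$ \cite{SW}, so $|Z|=2m|s|$. We want the spectrum of
\begin{equation}\label{K}
K=\frac{T^2}{m^2}\big(M^2-|Z|^2\big).
\end{equation}
The bosonic part of $K$ is a sum of squares,
\begin{equation}\label{Kcl}
K=\int_0^1d\sigma\Big[P_x^2+|Y|^4P_Y^2+T^2\big(|Y|^4x'^2+y'^2+|w'-2is|^2\big)\Big].
\end{equation}
It vanishes exactly on the static straight strings
\begin{equation}\label{straight}
x={\rm const},\qquad y={\rm const},\qquad w=c+is(2\sigma-1).
\end{equation}
By (\ref{Kcl}), $w$ never departs from this segment by more than $\sqrt K/T$. Strings with $K\ll c^2T^2$ therefore stay away from the horizon $Y=0$.

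The position $y\in\mathbb R^4$ is a modulus. Letting it depend slowly on time in (\ref{Llc}) gives
\begin{equation}\label{moduli}
\mathcal L=\frac T2\,h(\vr)\,\dot y^2+{\rm const},\qquad\mbox{that is}\qquad K=\frac{p^2}{h(\vr)},
\end{equation}
where $p$ is the momentum conjugate to $y$ and $h=\int d\sigma\,|Y|^{-4}$ is the function in (\ref{radial}). Explicitly,
\begin{equation}\label{h}
h(\vr)=\frac1{2b^2(1+\vr^2)}+\frac{1}{2sb^3}\arctan\frac sb,\qquad b^2=\vr^2+c^2 .
\end{equation}
The other modes are sourced only by $\ddot y$ and $\dot y^2$. Eliminating them corrects (\ref{moduli}) at fourth order in time derivatives.

These other modes are gapped. Around (\ref{straight}) the fluctuations of $x$ and $Y$ decouple at quadratic order, with Rayleigh quotients
\begin{equation}
\omega^2=\frac{\int|Y|^4\,\delta x'^2}{\int\delta x^2},\qquad
\omega^2=\frac{\int\delta Y'^2}{\int|Y|^{-4}\,\delta Y^2}.
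\end{equation}
The boundary conditions are Neumann for $x,y$ and Dirichlet for $w$. Since $|Y|^2\geq\vr^2+c^2$, the min--max principle shows that all modes other than the constant $x$ and $y$ have
\begin{equation}\label{gap}
\omega\geq\pi(\vr^2+c^2).
\end{equation}
Exciting one of them raises $K$ by at least $2\pi Tc^2$. We are interested in the lowest string level, where $K=O(1)$.

The strings (\ref{straight}) saturate $M=|Z|$ and preserve four supercharges. These pair every fermionic mode of non--zero frequency with a bosonic mode of the same frequency. Thus no fermionic frequency lies strictly between $0$ and the bound (\ref{gap}). The frequencies depend continuously on $\Th$, so the number of fermionic zero modes is the same as at $\Th=0$, and so are their quantum numbers at $y=0$.

At $\Th=0$ the quadratic action is that of a string on a D7--brane in flat space. It has eight fermionic zero modes $\zeta$, which generate the sixteen states of the eight--dimensional vector multiplet. In terms of four--dimensional helicity and $SU(2)_R\times SU(2)_\Phi$ spins, these states are
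\begin{equation}\label{sixteen}
\pm1:\ (0,0),\qquad
\pm\tfrac12:\ (\tfrac12,0)\oplus(0,\tfrac12),\qquad
0:\ (\tfrac12,\tfrac12)\oplus2\,(0,0).
\end{equation}
Transporting a basis radially from $y=0$, we can regard the wavefunctions of the lowest level as functions of $y$ with values in (\ref{sixteen}). We normalize them with the flat measure $d^4y$.

\subsection{The supercharges}

Equation (\ref{moduli}) does not determine the spectrum. The ordering of $p^2/h$, the couplings to $\zeta$ and a two--loop potential all contribute to $K$ at order one. We control these terms through the supercharges.

In the light--cone frame the eight supercharges form two $SU(2)_R$ doublets of helicity $+\frac12$, the kinematical $\cS_i$ and the dynamical $\cD_i$, together with their conjugates. At zero transverse momentum, after rescaling by powers of $P^+$, the non--vanishing anticommutators of the $\cN=2$ algebra are
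\begin{equation}
\{\cS_i,\cS_j^\dagger\}=\delta_{ij},\qquad
\{\cD_i,\cD_j^\dagger\}=M^2\delta_{ij},\qquad
\{\cD_i,\cS_j^\dagger\}=Z\,\delta_{ij}.
\end{equation}
The combinations $\cQ_i=(T/m)(\cD_i-Z\cS_i)$ anticommute with $\cS_j$ and $\cS_j^\dagger$, and satisfy
\begin{equation}\label{alg}
\{\cQ_i,\cQ_j^\dagger\}=K\,\delta_{ij},\qquad\{\cQ_i,\cQ_j\}=0 .
\end{equation}
These relations are exact. In particular $K\geq0$, which is the BPS bound.

We now integrate out the gapped modes, as in the collective coordinate quantization of supersymmetric solitons \cite{Gauntlett}. Because of (\ref{gap}), the contribution at $\ell$ loops to a Noether charge is $T^{1-\ell}$ times a power series in $\dot y$ and $\zeta$, with coefficients smooth in $y$ and $\Th$. The charge $\cQ_i$ carries an extra factor $T^{1/2}$, since $K=2T\mathcal H+{\rm const}$. On the states of interest $\dot y\sim p/T$ with $p=O(1)$, and canonical quantization gives $\zeta\sim T^{-1/2}$. A term of $\cQ_i$ with $\ell$ loops, $n_y$ velocities and $n_\zeta$ fermions is therefore of order
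\begin{equation}
T^{\,3/2-\ell-n_y-n_\zeta/2},\qquad n_\zeta\ {\rm odd}.
\end{equation}

The only term that could grow with $T$ has $(\ell,n_y,n_\zeta)=(0,0,1)$. By (\ref{alg}) the squared norm of its coefficient is the classical value of $K$ on (\ref{straight}), so it vanishes. The terms of order one are
\begin{equation}
(\ell,n_y,n_\zeta)=(0,1,1),\quad(0,0,3),\quad(1,0,1),
\end{equation}
and all others are $O(1/T)$. Thus, up to $O(1/T)$, $\cQ_i$ is a \emph{first--order} differential operator in $y$ with smooth coefficients. Its derivative term is classical, so the second--order part of $K$ is given by (\ref{moduli}). By the same counting $\cS_i$ is, at leading order, a matrix without derivatives.

\section{The mesonic spectrum}

\subsection{The mass operator}

We now show that these properties, together with $SO(4)$ invariance, determine $K$ at order one.

The $\cS_i$ act as two fermionic creation operators that commute with $K$. It is enough to consider the states annihilated by $\cS_i^\dagger$, a space preserved by $\cQ_i$ and $\cQ_i^\dagger$. Removing the $\cS$--descendants from (\ref{sixteen}) leaves a singlet $\psi$ of helicity $-1$, an $SU(2)_\Phi$ doublet $v^a$ of helicity $-\frac12$, and a singlet $\tilde\psi$ of helicity $0$.

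The charge $\cQ_i$ maps $\psi$ to $v^a$. Let $\sigma^A=(i\vec\tau,1)$, where $\vec\tau$ are the Pauli matrices and $A=1,\dots,4$ labels the components of $y$. By $SO(4)$ covariance,
\begin{equation}\label{ansatz}
(\cQ_i\psi)^a=(\sigma^A)_i{}^a\,D_A\psi,\qquad
D_A=f\,\pa_A+y_A\,(f_1\pa_\vr+f_0),
\end{equation}
where $f,f_0,f_1$ are complex functions of $\vr$. This is the most general first--order operator that maps scalars to vectors covariantly.

There are no states of helicity $-\frac32$, so $\cQ_j^\dagger\psi=0$ and (\ref{alg}) reads $\cQ_j^\dagger\cQ_i\psi=\delta_{ij}K\psi$. We use $\sigma^A\sigma^{B\dagger}=\delta^{AB}+i\eta^I_{AB}\tau^I$, where $\eta^I_{AB}$ are the antisymmetric 't Hooft symbols. The trace and the traceless part give
\begin{equation}\label{two}
K=D_A^\dagger D_A,\qquad \eta^I_{AB}\,D_A^\dagger D_B=0 .
\end{equation}
Comparing the first equation with (\ref{moduli}), for angular and for radial momenta, we find
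\begin{equation}\label{symbol}
|f|^2=|f+\vr f_1|^2=\frac1h .
\end{equation}

To solve the second equation set $\varphi=f\psi$, so that
\begin{equation}
D_A\psi=\pa_A\varphi+y_AV\varphi,\qquad V=\alpha(\vr)\,\pa_\vr+\beta(\vr),\qquad\alpha=f_1/f .
\end{equation}
The rotation generators $X^I=\eta^I_{AB}\,y_A\pa_B$ are antihermitian and commute with $V$. For two test functions we have
\begin{equation}
0=\int d^4y\;\eta^I_{AB}\,\overline{D_A\psi_1}\,D_B\psi_2
=\langle V\varphi_1,X^I\varphi_2\rangle-\langle X^I\varphi_1,V\varphi_2\rangle
=\langle\varphi_1,(V^\dagger+V)X^I\varphi_2\rangle .
\end{equation}
Here the term $\eta^I_{AB}\pa_A\bar\varphi_1\pa_B\varphi_2$ has dropped out as a total derivative, and the term with $y_Ay_B$ by antisymmetry. Taking $\varphi_2$ to be an arbitrary radial function times an $l=1$ harmonic, we conclude that $V+V^\dagger=0$.

The derivative term of $V+V^\dagger$ is $(\alpha-\bar\alpha)\pa_\vr$, so $\alpha$ is real. Then (\ref{symbol}) gives $1+\vr\alpha=\pm1$. The coefficients of $D_A$ are continuous at $y=0$, where they must be isotropic, so the sign is $+$ and $\alpha=0$. What is left of $V+V^\dagger=0$ says that $\beta$ is imaginary. Hence $y_A\beta=i\pa_A\Lambda$ for a real function $\Lambda(\vr)$, and $D_A=e^{-i\Lambda}\pa_A\,e^{i\Lambda}f$. Absorbing radial phases in $\psi$ and $v^a$, we obtain
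\begin{equation}\label{Kfinal}
D_A=\pa_A\,h^{-1/2},\qquad K=-h^{-1/2}\,\pa_A\pa_A\,h^{-1/2}\quad\mbox{on }\psi .
\end{equation}
No ordering ambiguity or additional potential survives. Operators of this form are known from $\cN=4$ quantum mechanics on conformally flat four--manifolds \cite{KS}. The argument above shows that the stretched string admits no others.

Finally we set $\psi=h^{1/2}\,r(\vr)\,\mathcal Y_l$, where $\mathcal Y_l$ is a scalar harmonic on ${\rm S}^3$ in the $(\frac l2,\frac l2)$ representation. The equation $K\psi=\cE\psi$ becomes (\ref{radial}). At infinity $h\simeq\vr^{-4}$ and $r\sim\vr^l$ or $r\sim\vr^{-l-2}$. Only the second behavior has finite norm $\int d\vr\,\vr^3h\,|r|^2$. Inserting $K=\cE_{nl}+O(1/T)$ in (\ref{K}) gives (\ref{main}).

\subsection{The multiplets}

There are no states with $K=0$. For $\psi$, equation (\ref{Kfinal}) would require $\psi\propto h^{1/2}$, which is not normalizable. The same holds for $\tilde\psi$, since the argument of Section 5.1 applies to it with $\cQ$ and $\cQ^\dagger$ exchanged. For $v^a$, the condition $\cQ_i^\dagger v=0$ is the free Weyl equation on $\mathbb R^4$. Its solutions are harmonic and cannot be square integrable unless they vanish.

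On an eigenspace with $K>0$, the algebra (\ref{alg}) makes the $\cQ_i$ two further creation operators. Each of their multiplets spans one unit of helicity, so it must start from a state of type $\psi$. The whole lowest level is therefore obtained by acting with $\cS_i$ and $\cQ_i$ on the solutions of (\ref{radial}). For each $(n,l)$ we get a long $\cN=2$ vector multiplet, whose sixteen states are listed in Table \ref{tab}, times the orbital representation $(\frac l2,\frac l2)$.

\begin{table}[h]
\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
Spin & $SU(2)_R$ weight $\nu$ & Copies & States & Name in \cite{PPR}\\
\hline\hline
$1$ & $0$ & $1$ & $3$ & Type II\\
$0$ & $0$ & $2$ & $2$ & $\chi$, $\Phi$\\
$0$ & $-1,\,0,\,1$ & $1$ & $3$ & Types I$_\pm$, III\\
$1/2$ & $-1/2,\ 1/2$ & $2$ & $8$ & not computed\\
\hline
\end{tabular}
\end{center}
\caption{The sixteen states built on each orbital wavefunction.}
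\label{tab}
\end{table}

The charges of these states are
\begin{equation}\label{charges}
J_R=\mu+\nu,\qquad \mu,\,J_\Phi\in\Big\{-\frac l2,-\frac l2+1,\dots,\frac l2\Big\}.
\end{equation}
This list does not depend on $\Th$. The spectrum of the deformed theory then follows by evaluating (\ref{main}), for each state, at the angle (\ref{ThetaR}) fixed by its own charges. By (\ref{gap}), the higher string levels in the same charge sector lie above $|Z|^2$ by at least $4\pi^2m^2c^2/\sqrt\lambda$, to leading order.

\subsection{Comparison with known results}

At $\Th=0$ we have $h=(1+\vr^2)^{-2}$, and (\ref{radial}) is the equation obtained in \cite{KMMW} from the D7--brane action. Its eigenvalues are $\cE^{(0)}_{nl}$, and its solutions are
\begin{equation}\label{geg}
r=\frac{\vr^l}{(1+\vr^2)^{l+1}}\,C_n^{(l+3/2)}(z),\qquad z=\frac{1-\vr^2}{1+\vr^2},
\end{equation}
with $C_n^{(l+3/2)}$ a Gegenbauer polynomial.

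For $\g_i=\hg_i/\sqrt\lambda$ the angle is $O(\lambda^{-1/2})$ and (\ref{main}) becomes (\ref{PPR}). Combining the triplet of Table \ref{tab} with the orbital spin gives $SU(2)_R$ spins $\frac l2-1$, $\frac l2$ and $\frac l2+1$, with the usual truncation for $l<2$. These are the modes I$_+$, III and I$_-$. We thus recover all the masses and multiplicities of \cite{PPR} without using the Dirac--Born--Infeld action.

The derivation also covers two flavors of unequal mass, provided the segment joining the rotated branes avoids $w=0$. One only has to average $|Y|^{-4}$ along that segment. When one quark becomes heavy, $h$ scales as $1/m_{\rm heavy}$. Then $M-|Z|$ has a finite limit proportional to $m_{\rm light}/\lambda$, in agreement with the heavy quark scaling found in \cite{HSV}.

\section{Analysis of the spectrum}

\subsection{The radial eigenvalues}

The radial Laplacian in (\ref{radial}) has the Green function $G_l=\vr_<^{\,l}\,\vr_>^{-l-2}/[2(l+1)]$ with respect to $\vr^3d\vr$. The numbers $1/\cE_{nl}$ are the eigenvalues of the positive operator
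\begin{equation}
A[h]=G_l^{1/2}\,h\,G_l^{1/2},
\end{equation}
which is linear and increasing in $h$. By scaling, the weight $(\vr^2+a^2)^{-2}$ gives $\cE=a^2\cE^{(0)}_{nl}$. Our $h$ is an average of such weights, with $a_t^2=1-s^2(1-t^2)$. We will need the moments $I_k=\int_0^1dt\,a_t^{-k}$,
\begin{equation}
I_1=\frac{{\rm artanh}\,s}{s},\qquad I_2=\frac{\Th}{\sin\Th},\qquad
I_3=\frac1{c^2},\qquad I_4=\frac{1+I_2}{2c^2}.
\end{equation}

The trace of $A[h]$ is $\int d\vr\,\vr\,h/[2(l+1)]$, and $\int d\vr\,\vr\,h=I_2/2$. The spectrum is therefore discrete and satisfies
\begin{equation}\label{sum}
\sum_{n=0}^\infty\frac1{\cE_{nl}(\Th)}=\frac1{4(l+1)}\,\frac{\Th}{\sin\Th}.
\end{equation}
Since $a_t$ decreases with $s^2$, every $\cE_{nl}$ decreases with $|\Th|$.

Next we bound $h$ by solvable weights. Let $U=\vr^2+a_t^2$, so that $h=\int dt\,U^{-2}$. Jensen's inequality gives
\begin{equation}
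\frac{d\,h^{-1/2}}{d\vr^2}=\frac{\int dt\,U^{-3}}{\big(\int dt\,U^{-2}\big)^{3/2}}\geq1 ,
\end{equation}
and $h(0)=I_4$. H\"older's inequality applied to $a_t^{-2}=(a_t^{-3}U)^{2/3}(U^{-2})^{1/3}$ gives $I_2^3\leq(I_3\vr^2+I_1)^2h$. Together,
\begin{equation}
\frac{I_2^3}{(I_3\vr^2+I_1)^2}\;\leq\;h\;\leq\;\frac1{(\vr^2+I_4^{-1/2})^2}.
\end{equation}
The min--max principle then places $\cE_{nl}/\cE^{(0)}_{nl}$ between $I_4^{-1/2}$ and $I_1I_3/I_2^3$. Explicitly, for all $n$ and $l$,
\begin{equation}\label{bounds}
c\,\sqrt{\frac{2\sin\Th}{\Th+\sin\Th}}\;\leq\;\frac{\cE_{nl}(\Th)}{\cE^{(0)}_{nl}}\;\leq\;
\frac{\sin\Th}{\Th}\;\frac{4s\,{\rm artanh}\,s}{\Th^2}.
\end{equation}
For $n=0$ the triangle inequality for the norm of $A[h]$ gives $1/\cE_{0l}\leq I_2/\cE^{(0)}_{0l}$, so the lower bound can be replaced by $\sin\Th/\Th$. At $\Th=\pi/2$, for example, the ratio in (\ref{bounds}) lies between $0.623$ and $0.644$ for every level, and above $0.636$ for $n=0$.

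For small angles, write $a_t^2=\bar a^2+s^2(t^2-\frac13)$ with $\bar a^2=1-\frac23s^2$. The second term has zero mean and variance $\frac4{45}s^4$. Hence, uniformly in $\vr$,
\begin{equation}
h=\frac1{(\vr^2+\bar a^2)^2}\left[1+\frac4{15}\,\frac{s^4}{(1+\vr^2)^2}+O(s^6)\right].
\end{equation}
At first order $\delta\cE/\cE=-\langle\delta h/h\rangle$, where the average is taken with weight $\vr^3h\,r^2d\vr$. For the functions (\ref{geg}) this is the Gegenbauer weight times $C_n^2$. The three--term recurrence then gives
\begin{equation}
\langle z\rangle=0,\qquad\langle z^2\rangle=\frac{1-d_{nl}}2,\qquad
d_{nl}=\frac{(2l+1)(2l+3)}{(2n+2l+1)(2n+2l+5)} .
\end{equation}
Using $(1+\vr^2)^{-1}=(1+z)/2$, we find
\begin{equation}\label{expansion}
\cE_{nl}(\Th)=\cE^{(0)}_{nl}\left[1-\frac23\,s^2-\frac{3-d_{nl}}{30}\,s^4+O(s^6)\right].
\end{equation}
In \cite{KMMW,PPR} the masses depend on $n$ and $l$ only through $n+l$. This property survives at order $s^2$ and is lost at order $s^4$. At fixed $n+l$ and small $\Th\neq0$, states with larger $l$ are heavier.

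\subsection{The level splitting}

The Zeeman term in (\ref{PPR}) is $m^2\Th^2$, the squared length of the arc between the two branes. In (\ref{main}) the arc is replaced by the chord. The difference is about $m^2\Th^4/12$, and it exceeds the level spacing once $|\Th|\gg\lambda^{-1/4}$. As $|\Th|$ grows towards $\pi$ the leading term approaches the two--quark threshold $M=2m$, and beyond that point it decreases again. The pattern of the splitting depends on whether $\g_2$ and $\g_3$ are equal.

\vskip 10pt\noindent
\underline{$\g_2=\g_3\equiv\g$}: By (\ref{ThetaR}) the angle depends only on $J_\Phi$. Each $(n,l)$ level splits according to $|J_\Phi|$, and each value of $J_\Phi$ carries $8(l+1)$ bosons and $8(l+1)$ fermions of equal mass.

For rational $\g$, light mesons reappear at non--zero charge. Take $\g=\frac14$. Mesons with $J_2-J_3\equiv0$ mod $4$ have their undeformed masses, of order $m/\sqrt\lambda$. Those with odd $J_2-J_3$ have $M=\sqrt2\,m+O(m/\lambda)$. Those with $J_2-J_3\equiv2$ mod $4$ have $|\Th|=\pi$, and Section 7 shows that they are not bound at all. None of this is visible in (\ref{PPR}).

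\vskip 10pt\noindent
\underline{$\g_2\neq\g_3$}: The angle now depends on $\nu$, and bosons split from fermions. In the supergravity limit the fermions obey (\ref{PPR}) with the half--integer charges (\ref{charges}). For the lowest multiplet, $n=l=0$, this gives
\begin{equation}
\frac{\lambda M^2}{4\pi^2m^2}=
\begin{cases}
8 & \mbox{one vector and three scalars,}\\
8+\frac14(\hg_2-\hg_3)^2 & \mbox{eight fermionic states,}\\
8+(\hg_2-\hg_3)^2 & \mbox{two scalars.}
\end{cases}
\end{equation}

In Table \ref{tab} the weights $\nu=-1,-\frac12,0,\frac12,1$ occur with signed multiplicities $1,-4,6,-4,1$. A supertrace over these sixteen states is therefore a fourth difference in $\Th$, with step $\pi(\g_2-\g_3)$. In the supergravity limit $M^2$ is quadratic in $\Th$, so for every orbital state
\begin{equation}
{\rm Str}\,M^2=0,\qquad
{\rm Str}\,M^4=\frac32\left(\frac{4\pi^2m^2}{\lambda}\right)^2(\hg_2-\hg_3)^4 .
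\end{equation}
At finite deformation the first relation fails. If $\Th_*$ is the angle at $\nu=0$, and none of the five angles equals $\pm\pi$, then (\ref{main}) gives
\begin{equation}
{\rm Str}\,M^2=-32\,m^2\,\sin^4\frac{\pi(\g_2-\g_3)}2\,\cos\Th_*+O(m^2/\lambda).
\end{equation}

\section{The dual field theory}

We now prove statement i) of the Introduction.

\subsection{The deformed Lagrangian}

The undeformed theory has superpotential
\begin{equation}
W=g_{\rm YM}\,{\rm Tr}\,\Phi_1[\Phi_2,\Phi_3]+\tilde Q\,(g_{\rm YM}\Phi_1+m)\,Q .
\end{equation}
As in \cite{PPR}, we give $\Phi_i$ the $U(1)^3$ charge $e_i$ (the $i$--th unit vector), $Q$ and $\tilde Q$ the charge $(0,\frac12,\frac12)$, and the superspace coordinate the charge $(\frac12,\frac12,\frac12)$. In addition we assign the charges $e_1$ and $-e_1$ to $m$ and $\bar m$.

Every term of the component Lagrangian is then a neutral cyclic word, with color or flavor indices contracted between neighbors. The letters $m$ and $\bar m$ sit at a flavor contraction, where a mass matrix would sit. The deformation multiplies a word with charges $q_1,\dots,q_k$ by
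\begin{equation}\label{star}
\exp\Big(i\pi\sum_{a<b}q_a\wedge q_b\Big),\qquad q\wedge q'=\epsilon_{ijk}\,q^iq'^j\g_k .
\end{equation}
For a neutral word this phase is cyclically invariant, and the first letter drops out of it. Placing the mass first, we see that (\ref{star}) is the $\ast$--product prescription of \cite{PPR}. For instance, the cubic coupling $\bar m\,\bar Q\Phi_1Q$ of the scalar components acquires the factor $e^{-i\pi(\g_2-\g_3)}$ found there. Quadratic terms are not deformed.

A meson operator $\cO$ is an open word with a fundamental field at each end, and it can be bosonic or fermionic. We close it with a source of opposite charge and define its deformed version by (\ref{star}) as well. This is only a choice of basis among the operators.

\subsection{The planar diagrams}

At leading order in $1/N$, a connected meson correlator is a sum of ribbon diagrams drawn on a disk, with a single flavor line along the boundary. We keep the full mass dependence in the propagators. Each of them is a function of $|m|^2$, times $m$ or $\bar m$ if it flips chirality. We regard such a factor as a vertex on the propagator, with trivial phase (\ref{star}). We draw every source, and every explicit factor $m$ or $\bar m$, as an external leg that ends on the boundary of the disk. All three charges are then conserved at each vertex.

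Because the disk is simply connected, we can attach a vector $\xi\in\mathbb R^3$ to each region of the diagram so that the charge of a line is the difference between the vectors on its two sides. Going around a vertex we have $q_a=\xi_a-\xi_{a-1}$ with $\xi_k=\xi_0$, and
\begin{equation}
\sum_{a<b}q_a\wedge q_b=\sum_b(\xi_{b-1}-\xi_0)\wedge(\xi_b-\xi_{b-1})=\sum_b\xi_{b-1}\wedge\xi_b .
\end{equation}
An internal line contributes $\xi\wedge\xi'$ at one end and $\xi'\wedge\xi$ at the other, and these cancel. The diagram thus equals the undeformed one times $\exp(i\pi\sum\xi\wedge\xi')$. The sum runs over the external legs, and $\xi,\xi'$ label the regions before and after each leg. So far this is Filk's theorem \cite{Filk}. In our case the phase still varies from diagram to diagram, because the mass legs vary in number and position.

Write $\xi=\xi^1e_1+\xi_\perp$ and $\kappa=\xi\wedge e_1=\g_2\xi^3-\g_3\xi^2$. Then
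\begin{equation}\label{split}
\xi\wedge\xi'=\xi_\perp\wedge\xi'_\perp+(\xi'^1-\xi^1)(\kappa+\kappa')-\big(\xi'^1\kappa'-\xi^1\kappa\big).
\end{equation}
The last bracket sums to zero around the boundary. A mass leg does not change $\xi_\perp$, so $\kappa$ is constant on each arc between two consecutive sources. By (\ref{split}), every factor $m$ on that arc is multiplied by $e^{2\pi i\kappa}$ and every factor $\bar m$ by $e^{-2\pi i\kappa}$. This amounts to giving the arc its own flavor, with mass
\begin{equation}\label{rot}
m_{\rm arc}=m\,e^{2\pi i\kappa}.
\end{equation}
The contribution of the source legs to (\ref{split}) depends only on their charges and cyclic order.

Consider two operators with the same $(J_2,J_3)$. The vectors $\xi$ are defined up to a common constant, which we choose so that $\xi_\perp=\pm\frac12(0,J_2,J_3)$ on the two arcs. Then $2\pi\kappa=\pm\Th/2$, with $\Th$ taken before reduction mod $2\pi$. At both sources $\xi_\perp\wedge\xi'_\perp=0$ and $\kappa+\kappa'=0$, so they contribute no phase. Diagram by diagram,
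\begin{equation}\label{equiv}
\big\langle\cO(x)\,\cO'^\dagger(0)\big\rangle_{\g_i;\;m}
=\big\langle\cO_{+-}(x)\,\cO'^\dagger_{+-}(0)\big\rangle_{\g_i=0;\;m_\pm=me^{\pm i\Th/2}},
\end{equation}
where $\cO_{+-}$ has flavor $+$ at one end and flavor $-$ at the other. Shifting $\Th$ by $2\pi$ flips the sign of both masses, which an R--symmetry rotation undoes.

The two sides of (\ref{equiv}) have the same integrands. The identity therefore survives dimensional reduction and renormalization, with the single--trace counterterms deformed by (\ref{star}).

It remains to consider double--trace vertices. These arise for gauge group $SU(N)$, where the $U(1)$ subtraction in the propagators acts in the same way. They are also needed as counterterms in the non--supersymmetric theory \cite{FSW}. Split each such vertex into its two traces. A connected diagram with $n_d$ of them becomes a union of at most $n_d+1$ surfaces, and it scales as $N^{\chi-2n_d}$, where $\chi$ is the total Euler number. It competes with the disk only if the surfaces are one disk and $n_d$ spheres, joined in a tree. For $n_d>0$ one leaf of this tree is a sphere. That sphere is a one--point function in the massless adjoint theory, which is scaleless and vanishes. Hence (\ref{equiv}) is not corrected.

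\subsection{Consequences}

Equation (\ref{equiv}) holds for all meson operators of given charges, so the two theories have the same masses, spins and decay constants in that sector. This is the equivalence used in Sections 4--6. Three consequences hold at any coupling.

First, the spectrum does not depend on $\g_1$. The cancellation found in the quadratic D7--brane action in \cite{PPR} is therefore exact in the planar limit.

Second, the BPS bound of the undeformed theory gives
\begin{equation}
M\;\geq\;2m\,\big|\sin\pi(\g_2J_3-\g_3J_2)\big| ,
\end{equation}
even when the deformed theory has no supersymmetry. In particular no meson is tachyonic, and a sector with $|\Th|=\pi$ has no state below the two--quark threshold.

Third, for $\g_2=\g_3$ the angle (\ref{ThetaR}) depends only on $J_\Phi$. All mesons with a given $J_\Phi$ are then mapped to one and the same $\cN=2$ theory. Its eight supercharges and $SU(2)_R$ commute with $J_\Phi$, so these mesons form complete degenerate $\cN=2$ multiplets. This explains the degeneracy observed in \cite{PPR}, and extends it to the fermions and to all string levels. In the same way, for $\g_2=-\g_3$ the mesons form complete $SU(2)_\Phi$ multiplets.

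\section{Conclusions}

In the planar limit, the effect of the $\g_i$--deformation on a meson is to rotate the masses of its two constituents by opposite phases. The resulting auxiliary problem has $\cN=2$ supersymmetry even when the original theory has none. We used this to obtain the bosonic and fermionic spectrum (\ref{main}) at finite $\g_i$. The supergravity formula of \cite{PPR} is its small--angle limit.

The strong coupling expansion is not uniform as $|\Th|\to\pi$, where the string touches the horizon and the bound (\ref{gap}) goes to zero. We know that no bound state exists at $|\Th|=\pi$, but we have not described how the levels reach the threshold. Our results also say nothing about the closed string instabilities of the non--supersymmetric theory \cite{FSW,STV}, which do not enter meson correlators at leading order in $1/N$.

Equation (\ref{rot}) applies to any number of operators. It reduces the meson couplings of the deformed theory to those of strings stretched between several D7--branes on a circle, and it would be interesting to compute them. Complex deformation parameters are not of the form (\ref{star}) and will need a different method.

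\end{document}
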